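\documentclass[leqno,11pt,twoside]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage{mathrsfs}
\usepackage{enumitem}
\setlist{nolistsep}

\titleformat{\section}{\normalfont\scshape}{\thesection .}{1em}{}

\title{Gradient ideals of Hankel determinants, Wronskians and a Pfaffian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Conj}{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemma1}{Lemma}[theorem]

\theoremstyle{remark}
\newtheorem{num}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cF{\mathscr{F}}
\newcommand\cG{\mathscr{G}}
\newcommand\cI{\mathscr{I}}
\newcommand\bA{\mathbf{A}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Grass}{Grass}
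\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\maketitle

{\small
The partial derivatives of the generic $m\times m$ Hankel determinant generate an ideal $J$
inside the ideal $P$ of submaximal minors. Mostafazadehfard and Simis conjectured that the colon
ideals $JP^i:P^{i+1}$ are the ideals of the smaller minors of the same matrix.
We prove this for all $m$ and $i$ in characteristic zero. The main step is to show that a certain
Pfaffian defines a nondegenerate form on the multilinear invariants of $\SL_2$.
We also determine the associated primes and the graded Betti numbers of $J$.
}

\section{Introduction}

Let $k$ be a field of characteristic $0$, let $m\ge 3$, and let $R=k[x_0,\dotsc,x_{2m-2}]$.

We write $f$ for the determinant of the Hankel matrix
\begin{equation*}
H=\begin{pmatrix}
x_0 & x_1 & \cdots & x_{m-1}\\
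x_1 & x_2 & \cdots & x_m\\
\vdots & \vdots && \vdots\\
x_{m-1} & x_m & \cdots & x_{2m-2}
\end{pmatrix}
\end{equation*}
and $I_t$ for the ideal of its $t\times t$ minors, with $I_0=R$. These ideals define the secant
varieties of the rational normal curve of degree $2m-2$. Put
\begin{equation*}
J=\Big(\frac{\partial f}{\partial x_0},\dotsc,\frac{\partial f}{\partial x_{2m-2}}\Big),
\qquad P=I_{m-1}.
\end{equation*}

For a generic matrix or a generic symmetric matrix, the partial derivatives of the determinant
generate the ideal of submaximal minors. For $H$, a partial derivative is the sum of the cofactors
along an antidiagonal. Thus $J$ has only $2m-1$ generators, whereas $P$ needs $\binom{m+1}{2}$.

In their study of homaloidal determinants, Mostafazadehfard and Simis proposed an exact measure of the
difference between the two ideals.

\begin{Conj}[{\cite[Conjecture 3.15]{MS}}]
For $0\le i\le m-2$ one has
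\begin{equation*}
JP^i:P^{i+1}=I_{m-2-i}.
\end{equation*}
\end{Conj}

The first case, $J:P=I_{m-2}$, concerns the scheme structure of the singular locus of the secant
hypersurface $f=0$. The last case, $P^{m-1}=JP^{m-2}$, implies that $J$ is a reduction of $P$.

This last case is accessible through the special fibre of $P$, which is the coordinate ring of a
Grassmannian \cite{CHV,BCV}. The reduction property and its consequences for the polar map of $f$
have been studied by Cunha, Mostafazadehfard, Ramos and Simis \cite{CMRS}. To our knowledge the
conjecture has remained open for general $m$ and $i$.

We prove it in Theorem \ref{thm:main}. Moreover, Theorem \ref{thm:res} shows that $P$ and $I_{m-2}$ are
the only associated primes of $J$, and that the minimal free resolution of $J$ has the form
\begin{multline}\label{eq:res}
0\to R(-2m-1)^{\binom{m-1}{2}}\to R(-2m)^{m^2-4}\to R(-2m+1)^{\binom{m+2}{2}}\\
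\to R(-m)^3\oplus R(-m-1)^{2m+1}\to R(-m+1)^{2m-1}\to J\to 0.
\end{multline}

The colon ideals are the annihilators of the modules
\begin{equation*}
N_i=P^i/JP^{i-1}\qquad (i\ge 1),
\end{equation*}
and we determine them in three steps:
\begin{enumerate}
\item
The generators of $P$ are the Pl\"ucker coordinates of a pencil of binary forms, and those of $J$
are the coefficients of its Wronskian. By restricting to pencils with base points, we show in
section \ref{sec2} that the annihilator of $N_i$ is contained in $I_{m-1-i}$.
\item
We identify $N_1$ with $\Sym^2C$, where $C$ is the cokernel of the Hankel matrix of size
$(m-2)\times(m+2)$ in the same variables. The generators of $N_1$ are therefore the entries of a
symmetric matrix of size $m-2$.
\item
We prove that the $i\times i$ minors of this symmetric matrix generate $N_i$.
So $N_i$ is a quotient of $\wedge^iC\otimes\wedge^iC$, and this module is killed by $I_{m-1-i}$.
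\end{enumerate}

The third step carries most of the content. It reduces to a statement in which neither $m$ nor $R$
appears: for vectors $v_a,v'_a\in k^2$ and indeterminates $z_a$, the Pfaffian
\begin{equation*}
\Pf\left(\frac{\det(v_a,v_b)\det(v'_a,v'_b)}{(z_a-z_b)^3}\right)_{1\le a,b\le 2i}
\end{equation*}
defines a nondegenerate bilinear form on the $\SL_2$-invariants of $(k^2)^{\otimes 2i}$.

We prove this in section \ref{sec3} with two standard tools from conformal field theory:
Wick's formula, and the expansion of a correlation function in the basis of paths when the points $z_a$
have widely different sizes (compare \cite{TK}). In that basis the diagonal entries dominate.

The ideals above are defined over $\mathbf{Q}$, and our statements are compatible with field
extension. We therefore assume from now on that $k$ is algebraically closed.

\section{Hankel minors via the Grassmannian}\label{sec2}

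This section fixes notation and proves one of the two inclusions in the conjecture.
The material up to Proposition \ref{prop:Y} is known; we include short proofs of the forms we need.

\begin{num}\label{num:facts}
For $1\le t\le m$ let $H_t=(x_{j+l})$ be the Hankel matrix of size $t\times(2m-t)$, so that $H_m=H$.
We use the following classical facts \cite{GP}; see also \cite[section 4]{E1} and \cite{C}.
\begin{enumerate}
\item[(i)] $I_t$ is generated by the maximal minors of $H_t$.
\item[(ii)] $I_t$ is a prime ideal of codimension $2(m-t)+1$.
\item[(iii)] Its zero set in $\bA=\Spec R$ is the closure of the set of points with coordinates
$x_j=\sum_{\nu=1}^{t-1}c_\nu a_\nu^j$, where $c_\nu,a_\nu\in k$.
\end{enumerate}

Let $V_n$ be the space of polynomials in $z$ of degree at most $n$. We also regard its elements as
binary forms of degree $n$. Define a linear map
\begin{equation*}
\omega\colon V_{2m-2}\to R,\qquad \omega(z^j)=x_j.
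\end{equation*}
We extend $\omega$ linearly to polynomials with coefficients in an $R$-module. It always acts on the
variable $z$. A point $x\in\bA$ specializes $\omega$ to a linear form $\omega_x$ on $V_{2m-2}$.
\end{num}

\begin{num}
Let $f_{jl}$, $0\le j,l\le m-1$, be the cofactors of $H$, and put
\begin{equation*}
B(z,w)=\sum_{j,l}f_{jl}z^jw^l,\qquad p(z,w)=(z-w)B(z,w).
\end{equation*}
Then $B$ is symmetric and $p$ is skew-symmetric. The chain rule and Laplace expansion give
\begin{align}
B(z,z)&=\sum_j\frac{\partial f}{\partial x_j}\,z^j,\label{eq:diag}\\
\omega\big(z^jB(z,w)\big)&=f\,w^j\qquad (0\le j\le m-1).\label{eq:laplace}
\end{align}
It follows from (\ref{eq:laplace}) that
\begin{equation}\label{eq:apolar}
\omega\big(z^jp(z,w)\big)=0\qquad(0\le j\le m-2).
\end{equation}
\end{num}

The next lemma is a version of the Christoffel--Darboux formula.

\begin{lemma}\label{lem:CD}
Up to sign, $p(z,w)$ is the determinant of the matrix obtained from $H_{m-1}$ by appending the rows
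$(1,z,\dotsc,z^m)$ and $(1,w,\dotsc,w^m)$. In particular, the coefficients $p_{jl}$ of $p$ with $j<l$
are, up to sign, the maximal minors of $H_{m-1}$.
\end{lemma}
\begin{proof}
Let $D$ be the $m\times m$ determinant with rows $(x_{j+l+1}-wx_{j+l})_{0\le l\le m-1}$ for
$0\le j\le m-2$, and last row $(1,z,\dotsc,z^{m-1})$.
In the matrix of the lemma, subtract from each column after the first $w$ times its predecessor.
Expansion along the last row gives $\pm(z-w)D$.

On the other hand, $-B(z,w)$ is the determinant of $H$ bordered by the column $(w^j)$ and the row $(z^l)$,
with $0$ in the corner. Subtract from each of the rows $2,\dotsc,m$ its predecessor multiplied by $w$.
Expansion along the last column gives $\pm D$.
\end{proof}

\begin{num}\label{num:pencil}
For $x\in\bA$ let
\begin{equation*}
K_x=\{F\in V_m\mid\omega_x(F\cdot V_{m-2})=0\}=\Ker H_{m-1}(x).
\end{equation*}
If $x$ is not a zero of $P$, then $K_x$ has dimension $2$; let $F,G$ be a basis. By (\ref{eq:apolar})
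and skew-symmetry, the value of $p$ at $x$ is a nonzero multiple of $F(z)G(w)-G(z)F(w)$.
This has two consequences:
\begin{enumerate}
\item[(i)] The Pl\"ucker relation
\begin{equation}\label{eq:plucker}
p(z_1,z_2)p(z_3,z_4)-p(z_1,z_3)p(z_2,z_4)+p(z_1,z_4)p(z_2,z_3)=0
\end{equation}
holds in $R[z_1,\dotsc,z_4]$.
\item[(ii)] The $p_{jl}(x)$ are Pl\"ucker coordinates of $K_x$ in the Grassmannian $\Grass(2,V_m)$
of $2$-dimensional subspaces. Let $W_0,\dotsc,W_{2m-2}$ be the linear forms in the Pl\"ucker
coordinates which give the coefficients of the Wronskian $F'G-FG'$. Then (\ref{eq:diag}) says that
$\partial f/\partial x_j=W_j(p)$.
\end{enumerate}
\end{num}

\begin{proposition}[compare \cite{CHV,BCV}]\label{prop:Y}
The set
\begin{equation*}
Y=\{(x,L)\in\bA\times\Grass(2,V_m)\mid L\subset K_x\}
\end{equation*}
is irreducible. Hence it is the closure of the graph of the rational map $x\mapsto K_x$.
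\end{proposition}
\begin{proof}
$Y$ is locally defined by $2m-2$ equations, so each of its components has dimension at least $2m-1$.

The pencils $L$ whose base divisor has degree $r$ form a stratum of dimension $2m-2-r$ in the Grassmannian.
For such a pencil, the kernel of the multiplication map $L\otimes V_{m-2}\to V_{2m-2}$ has dimension
$\max(r-1,0)$. The fibre of $Y$ over $L$ is the annihilator of the image of this map, so it is a vector
space of dimension $\max(r,1)$.

Thus $Y$ is a line bundle over the open stratum $r=0$, and its remaining part has dimension $2m-2$.
That part is too small to contain a component.
\end{proof}

\begin{proposition}\label{prop:lower}
For $1\le i\le m-2$, the annihilator of $N_i$ is contained in $I_{m-1-i}$.
\end{proposition}
\begin{proof}
Suppose that $gP^i\subset JP^{i-1}$. For every form $\Phi$ of degree $i$ in the Pl\"ucker coordinates
there is an identity
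\begin{equation}\label{eq:onY}
g\,\Phi(p)=\sum_jW_j(p)\,\Psi_j(p),
\end{equation}
where the $\Psi_j$ are forms of degree $i-1$ with coefficients in $R$. As an equation on
$\bA\times\Grass(2,V_m)$, it holds on the graph of $x\mapsto K_x$, and therefore on $Y$.

Put $r=m-2-i$. By (\ref{num:facts}), it suffices to show that $g$ vanishes at each point $x$ with
coordinates $x_j=\sum_{\nu=1}^rc_\nu a_\nu^j$. Let $h=\prod_\nu(z-a_\nu)$. Then $hV_{i+2}\subset K_x$, so
the fibre of $Y$ over $x$ contains $\Grass(2,hV_{i+2})\cong\Grass(2,V_{i+2})$.

The homogeneous coordinate ring $S$ of this Grassmannian is Gorenstein of dimension $2i+3$, with
canonical module $S(-i-3)$. The $2i+3$ coefficients of the Wronskian of a pencil in $V_{i+2}$ have no
common zero, since independent polynomials have nonzero Wronskian in characteristic $0$.
They are therefore a linear system of parameters, and the quotient $\bar S$ of $S$ by them
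has its socle in degree $(2i+3)-(i+3)=i$. In particular $\bar S_i\ne0$.

The Wronskian of $hF,hG$ is $h^2$ times that of $F,G$, so all $W_j$ map to zero in $\bar S$.
Now (\ref{eq:onY}) gives $g(x)\bar S_i=0$, and hence $g(x)=0$.
\end{proof}

\section{A nondegenerate Pfaffian}\label{sec3}

This section is independent of the previous one. Throughout, $n=2i$ is a positive even integer.

\begin{num}\label{num:inv}
Let $E=k^2$, with basis $e_+,e_-$ and alternating form $[\ ,\ ]$ such that $[e_+,e_-]=1$.
Let $\cI$ be the space of $\SL_2$-invariant multilinear functions of $v_1,\dotsc,v_n\in E$.

The fundamental theorems of invariant theory \cite{W} state that the ring of invariants of
$v_1,\dotsc,v_n$ is generated by the brackets $[v_a,v_b]$, and that all relations among the brackets
follow from skew-symmetry and the three-term Pl\"ucker relations. In particular $\cI$ is spanned by the
products of $i$ brackets in which each vector occurs once.

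The dual space of $\cI$ is $T=(E^{\otimes n})^{\SL_2}$. A \emph{path} is a sequence
$h=(h_0,\dotsc,h_n)$ of nonnegative integers with $h_0=h_n=0$ and $|h_a-h_{a-1}|=1$.
For each step there is an equivariant embedding
\begin{equation*}
\iota_a\colon \Sym^{h_{a-1}}E\to E\otimes\Sym^{h_a}E,
\end{equation*}
unique up to a scalar. Applying $\iota_1,\dotsc,\iota_n$ successively to $1\in k$, we obtain a tensor
$t_h\in T$. By the Clebsch--Gordan rule, the $t_h$ form a basis of $T$.
\end{num}

\begin{num}
Let $z_1,\dotsc,z_n$ be indeterminates, and let $v'_1,\dotsc,v'_n$ be a second set of vectors in $E$. Put
\begin{equation*}
\cG=\Pf\left(\frac{[v_a,v_b]\,[v'_a,v'_b]}{(z_a-z_b)^3}\right)_{1\le a,b\le n},
\end{equation*}
where the diagonal entries are $0$. This is an element of $\cI\otimes\cI\otimes k(z_1,\dotsc,z_n)$.
\end{num}

\begin{theorem}\label{thm:pf}
The bilinear form $\cG$ on $T\otimes k(z_1,\dotsc,z_n)$ is nondegenerate.
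\end{theorem}

We first express $\cG$ by operators on an exterior algebra.

The group $\Gamma=\SL_2\times\SL_2$ acts on $U=E\otimes E$ and preserves the symmetric form
$(v\otimes v',u\otimes u')=[v,u][v',u']$. For $r\ge0$ let $U_r$ be a copy of $U$, placed in degree $2r+3$,
and let
\begin{equation*}
\cF=\wedge\big(U_0\oplus U_1\oplus\dotsb\big)=\bigoplus_{d\ge0}\cF_d.
\end{equation*}
Each $\cF_d$ is a finite-dimensional representation of $\Gamma$, and $\cF_0=k$.

For $\xi\in U$, let $\alpha_r(\xi)$ be left multiplication by the copy of $\xi$ in $U_r$.
Let $\beta_r(\xi)$ be contraction with the linear form which equals $(\xi,\cdot)$ on $U_r$ and vanishes on
the other summands. We define equivariant maps $\chi_{d,d'}\colon U\otimes\cF_{d'}\to\cF_d$ by
\begin{equation*}
\chi_{d,d'}(\xi)=
\begin{cases}
\alpha_r(\xi) & \text{if } d-d'=2r+3,\ r\ge0,\\
\binom{r+2}{2}\beta_r(\xi) & \text{if } d'-d=2r+3,\ r\ge0,\\
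0 & \text{otherwise.}
\end{cases}
\end{equation*}

Finally, we take new variables $s_1,\dotsc,s_{n-1}$ and substitute
\begin{equation}\label{eq:subst}
z_a=u_a^2,\qquad u_a=s_1\dotsm s_{a-1}.
\end{equation}

\begin{lemma1}\label{lem:wick}
Put $\xi_a=v_a\otimes v'_a$. After the substitution \textup{(\ref{eq:subst}),} there is an identity of
power series
\begin{equation*}
(u_1\dotsm u_n)^3\,\cG=\sum_{d_1,\dotsc,d_{n-1}\ge0}s_1^{d_1}\dotsm s_{n-1}^{d_{n-1}}\;
\chi_{0,d_1}(\xi_1)\,\chi_{d_1,d_2}(\xi_2)\dotsm\chi_{d_{n-1},0}(\xi_n)\cdot1.
\end{equation*}
\end{lemma1}
\begin{proof}
This is Wick's formula. The right hand side is the component in $\cF_0$ of $\psi_1\dotsm\psi_n\cdot1$, where
\begin{equation*}
\psi_a=\sum_{r\ge0}\Big(u_a^{2r+3}\alpha_r(\xi_a)+\tbinom{r+2}{2}u_a^{-2r-3}\beta_r(\xi_a)\Big).
\end{equation*}
Only the contractions in $\psi_1$ contribute to this component. They kill $1$ and anticommute with
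other contractions, and
\begin{equation*}
\beta_r(\xi)\alpha_l(\eta)+\alpha_l(\eta)\beta_r(\xi)=\delta_{rl}\,(\xi,\eta).
\end{equation*}
Moving them to the right produces the expansion of a Pfaffian along its first row. By induction on $n$,
we obtain the Pfaffian of the matrix whose entries for $a<b$ are
\begin{equation*}
(\xi_a,\xi_b)\sum_{r\ge0}\binom{r+2}{2}\Big(\frac{u_b}{u_a}\Big)^{2r+3}
=\frac{u_a^3u_b^3\,(\xi_a,\xi_b)}{(z_a-z_b)^3}.\qedhere
\end{equation*}
\end{proof}

We write $S_{l,l'}=\Sym^lE\otimes\Sym^{l'}E$ for the irreducible representations of $\Gamma$, and put
\begin{equation*}
\epsilon(l)=\tfrac12l^2+l,\qquad \xi_\pm=e_\pm\otimes e_\pm,\qquad
\Omega_l=\alpha_{l-1}(\xi_+)\dotsm\alpha_0(\xi_+)\cdot1\in\cF_{2\epsilon(l)}.
\end{equation*}

\begin{lemma1}\label{lem:gap}
If $S_{l,l'}$ occurs in $\cF_d$, then
\begin{equation*}
d\ge\epsilon(l)+\epsilon(l')+|l-l'|.
\end{equation*}
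The representation $S_{l,l}$ occurs exactly once in $\cF_{2\epsilon(l)}$, with highest weight vector
$\Omega_l$.
\end{lemma1}
\begin{proof}
$U$ has a basis of four vectors with weights $(\pm1,\pm1)$, and this gives a monomial basis of $\cF$.
If a monomial has $c$ factors of the same weight, they come from different summands $U_r$.
They therefore contribute at least $3+5+\dotsb+(2c+1)=c^2+2c$ to its degree.

If $S_{l,l'}$ occurs in $\cF_d$, then $\cF_d$ contains a monomial of weight $(l,l')$. By symmetry we may
assume $l\ge l'$. Such a monomial has at least $(l+l')/2$ factors of weight $(1,1)$ and at least $(l-l')/2$
factors of weight $(1,-1)$. Hence
\begin{equation*}
d\ge\frac{(l+l')^2+(l-l')^2}{4}+(l+l')+(l-l'),
\end{equation*}
which is the first claim. For $l=l'$, the only monomial attaining equality is $\Omega_l$.
It is a highest weight vector because $\xi_+$ is one.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:pf}}]
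It suffices to prove nondegeneracy after the substitution (\ref{eq:subst}).
For two paths $h,h'$, let $G_{h,h'}$ be the value of $(u_1\dotsm u_n)^3\cG$ on $(t_h,t_{h'})$.

Fix $d_1,\dotsc,d_{n-1}$, and put $d_0=d_n=0$. We define equivariant maps
$\phi_a\colon S_{h_a,h'_a}\to\cF_{d_a}$ by descending induction: $\phi_n$ is the identity of $k$, and
$\phi_{a-1}$ is the composition
\begin{equation}\label{eq:rec}
S_{h_{a-1},h'_{a-1}}\xrightarrow{\ \iota_a\otimes\iota'_a\ }U\otimes S_{h_a,h'_a}
\xrightarrow{\ 1\otimes\phi_a\ }U\otimes\cF_{d_a}\xrightarrow{\ \chi_{d_{a-1},d_a}\ }\cF_{d_{a-1}}.
\end{equation}
By Lemma \ref{lem:wick}, the scalar $\phi_0$ is the coefficient of $\prod_as_a^{d_a}$ in $G_{h,h'}$.

1. If $\phi_0\ne0$, then all $\phi_a$ are nonzero. So Lemma \ref{lem:gap} shows that $G_{h,h'}$ is
divisible by
\begin{equation*}
\prod_as_a^{\epsilon(h_a)+\epsilon(h'_a)+|h_a-h'_a|}.
\end{equation*}

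2. Now let $h=h'$ and $d_a=2\epsilon(h_a)$. We claim that all $\phi_a$ are nonzero.
Suppose that $\phi_a\ne0$, and put $l=h_a$. By Lemma \ref{lem:gap}, the image of $\phi_a$ contains
$\Omega_l$. Since $2\epsilon(l+1)-2\epsilon(l)=2l+3$, we have
\begin{equation*}
\begin{aligned}
\chi_{d_{a-1},d_a}(\xi_+)\,\Omega_l&=\alpha_l(\xi_+)\,\Omega_l=\Omega_{l+1}
&&\text{if } h_{a-1}=l+1,\\
\chi_{d_{a-1},d_a}(\xi_-)\,\Omega_l&=\tbinom{l+1}{2}\beta_{l-1}(\xi_-)\,\Omega_l=\tbinom{l+1}{2}\,\Omega_{l-1}
&&\text{if } h_{a-1}=l-1.
\end{aligned}
\end{equation*}
In both cases the composition of the last two maps in (\ref{eq:rec}) has a copy of $S_{h_{a-1},h_{a-1}}$
in its image. This representation occurs only once in $U\otimes S_{l,l}$, namely as the image of the first
map. Therefore $\phi_{a-1}\ne0$. We conclude that $\prod_as_a^{2\epsilon(h_a)}$ has a nonzero coefficient
in $G_{h,h}$.

3. Expand $\det(G_{h,h'})$ as a sum over the permutations $\sigma$ of the set of paths, and let
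$\mu=\prod_h\prod_as_a^{2\epsilon(h_a)}$. By part 1, the term belonging to $\sigma$ is divisible by
\begin{equation*}
\mu\cdot\prod_h\prod_as_a^{|h_a-\sigma(h)_a|}.
\end{equation*}
Hence only the identity contributes to the coefficient of $\mu$. Its contribution is the product of the
coefficients found in part 2, so the determinant is nonzero.
\end{proof}

\section{The colon ideals}\label{sec4}

We now describe generators for the modules $N_i$ and prove the conjecture.
At the end of the section we resolve $J$.

\begin{num}
Put $N_0=R$. Then $N=\bigoplus_{i\ge0}N_i$ is a commutative $R$-algebra generated by $N_1$:
it is the quotient of the Rees algebra $\bigoplus_iP^i$ by the ideal generated by $J$ in degree one.

Consider $B(z,w)$ as a polynomial with coefficients in $N_1=P/J$. It is symmetric, and it vanishes
for $z=w$ by (\ref{eq:diag}). Hence there is a symmetric polynomial
\begin{equation*}
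q(z,w)=\sum_{0\le j,l\le m-3}q_{jl}z^jw^l\in N_1[z,w]
\end{equation*}
such that
\begin{equation}\label{eq:q}
B=(z-w)^2q\quad\text{and}\quad p=(z-w)^3q\qquad\text{in } N_1[z,w].
\end{equation}
The $q_{jl}$ span the same vector space as the classes of the cofactors, so they generate $N_1$.

Let $C=\Coker\big(H_{m-2}\colon R(-1)^{m+2}\to R^{m-2}\big)$, with generators $y_0,\dotsc,y_{m-3}$.
In terms of $y(z)=\sum_jy_jz^j$, its defining relations are $\omega(z^jy(z))=0$ for $0\le j\le m+1$.
\end{num}

\begin{proposition}\label{prop:N1}
The assignment $y_jy_l\mapsto q_{jl}$ defines an isomorphism of graded modules
\begin{equation*}
(\Sym^2C)(-m+1)\cong P/J.
\end{equation*}
\end{proposition}
\begin{proof}
To define the map, we must show that the polynomials $c_j=\omega(z^jq(z,w))\in N_1[w]$ vanish for
$0\le j\le m+1$. They have degree at most $m-3$. For $0\le j\le m$ put $c'_j=c_{j+1}-wc_j$; these have
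degree at most $m-2$.

Euler's formula shows that $f\in J$. So (\ref{eq:q}) and (\ref{eq:laplace}) give
\begin{equation*}
c'_{j+1}-wc'_j=\omega\big(z^jB(z,w)\big)=0\qquad(0\le j\le m-1).
\end{equation*}
Thus $c'_j=w^jc'_0$. Comparing degrees for $j=m$, we find that all $c'_j$ vanish.
Then $c_j=w^jc_0$, and comparing degrees for $j=m+1$ shows that all $c_j$ vanish.

For the inverse, note that the ideal $P$ of maximal minors of $H_{m-1}$ has the generic codimension $3$.
It is therefore resolved by the Eagon--Northcott complex \cite[Theorem A2.10]{E2}. The relations among
the minors are generated by the expansions of the $m\times m$ determinants with a repeated row.
By Lemma \ref{lem:CD}, these are the coefficients of the powers of $w$ in (\ref{eq:apolar}).

The skew-symmetric polynomial $(z-w)^3y(z)y(w)$, with coefficients in $\Sym^2C$, satisfies
(\ref{eq:apolar}). So there is a homomorphism $P\to\Sym^2C$ which sends $p$ to this polynomial.
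It sends $B$ to $(z-w)^2y(z)y(w)$, and hence kills $J$ by (\ref{eq:diag}). The induced map on $P/J$ sends
$q$ to $y(z)y(w)$, so it is the desired inverse.
\end{proof}

Proposition \ref{prop:N1} provides an $R$-bilinear pairing $C\times C\to N_1$. Taking determinants in the
algebra $N$, we obtain $R$-linear maps
\begin{equation*}
\Delta_i\colon\wedge^iC\otimes\wedge^iC\to N_i.
\end{equation*}
The image of $\Delta_i$ is generated by the $i\times i$ minors of the matrix $(q_{jl})$.

\begin{theorem}\label{thm:gen}
$\Delta_i$ is surjective for every $i\ge1$.
\end{theorem}
\begin{proof}
Let $A=N\otimes_Rk$, where the variables of $R$ act on $k$ by zero. By the graded Nakayama lemma, it suffices
to show that the $i\times i$ minors of $(q_{jl})$ span $A_i$. Let $\lambda\colon A_i\to k$ be a linear form
which vanishes on them. We put $n=2i$ and apply $\lambda$ coefficientwise to polynomials in
$z_1,\dotsc,z_n$.

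The elements $p(z_a,z_b)\in A_1[z_1,\dotsc,z_n]$ are skew-symmetric and satisfy the Pl\"ucker relations
(\ref{eq:plucker}). By (\ref{num:inv}), there is a linear map
\begin{equation*}
\Lambda\colon\cI\to k[z_1,\dotsc,z_n],\qquad
\prod_{\nu=1}^i[v_{a_\nu},v_{b_\nu}]\mapsto\lambda\Big(\prod_{\nu=1}^ip(z_{a_\nu},z_{b_\nu})\Big).
\end{equation*}
We regard $\Lambda$ as an element of $T\otimes k(z_1,\dotsc,z_n)$ and apply it to the first factor of $\cG$.
The denominators cancel by (\ref{eq:q}), and we get
\begin{equation}\label{eq:contract}
(\Lambda\otimes1)(\cG)=\lambda\Big(\Pf\big(q(z_a,z_b)\,[v'_a,v'_b]\big)\Big).
\end{equation}

The right hand side is multilinear in the $v'_a$. To evaluate it on basis vectors, choose a subset
$\Sigma\subset\{1,\dotsc,n\}$, and put $v'_a=e_+$ for $a\in\Sigma$ and $v'_a=e_-$ otherwise.
If $|\Sigma|\ne i$, the Pfaffian is zero. If $|\Sigma|=i$, it equals
\begin{equation*}
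\pm\det\big(q(z_a,z_b)\big)_{a\in\Sigma,\,b\notin\Sigma}.
\end{equation*}
By the Cauchy--Binet formula, this is a linear combination of $i\times i$ minors of $(q_{jl})$ with
coefficients in $k[z_1,\dotsc,z_n]$. So (\ref{eq:contract}) vanishes.

Theorem \ref{thm:pf} now implies that $\Lambda=0$. Using (\ref{eq:q}) again, we obtain
\begin{equation*}
\lambda\big(q(z_1,z_2)\,q(z_3,z_4)\dotsm q(z_{n-1},z_n)\big)=0.
\end{equation*}
The coefficients of this product span $A_i$, hence $\lambda=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic $0$, and let $m\ge3$. Then
\begin{equation*}
JP^i:P^{i+1}=I_{m-2-i}\qquad\text{for } 0\le i\le m-2.
\end{equation*}
\end{theorem}
\begin{proof}
After shifting the index, the claim is that $N_i$ has annihilator $I_{m-1-i}$ for $1\le i\le m-1$.
Since $C$ has $m-2$ generators, Theorem \ref{thm:gen} gives $N_{m-1}=0$. So let $1\le i\le m-2$, and put
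$t=m-1-i$.

By Proposition \ref{prop:lower} and Theorem \ref{thm:gen}, it remains to check that $I_t$ kills $\wedge^iC$.
This is a general property of Fitting ideals \cite{BE}, whose proof we recall.
Let $b_1,\dotsc,b_t\in R^{m-2}$ be columns of $H_{m-2}$, and let $\eta\in\wedge^iR^{m-2}$. Then
\begin{equation*}
b_1\wedge\dotsb\wedge b_t\wedge\eta\in\wedge^{m-1}R^{m-2}=0.
\end{equation*}
Contract this identity with $t$ coordinate functions $\gamma_1,\dotsc,\gamma_t$. The terms in which all
the $b_l$ are contracted add up to $\pm\det(\gamma_j(b_l))\,\eta$. Every other term has some $b_l$ as a
factor, and so maps to zero in $\wedge^iC$.

Hence all $t\times t$ minors of $H_{m-2}$ kill $\wedge^iC$. They generate $I_t$, because the ideal of
$t\times t$ minors of a Hankel matrix in $x_0,\dotsc,x_{2m-2}$ does not depend on the shape of the matrix,
as long as it has at least $t$ rows and $t$ columns \cite{GP,C}.
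\end{proof}

\begin{theorem}\label{thm:res}
The associated primes of $R/J$ are $P$ and $I_{m-2}$. The minimal graded free resolution of $J$ has the
form \textup{(\ref{eq:res})}.
\end{theorem}
\begin{proof}
The maximal minors of $H_{m-2}$ generate the prime ideal $I_{m-2}$, which has the generic codimension $5$.
By \cite[Theorem A2.10]{E2}, the module $\Sym^2C$ is resolved by the generalized Eagon--Northcott complex
\begin{multline*}
0\to\wedge^{m+2}M_1\otimes\Sym^2M_0^\vee\to\wedge^{m+1}M_1\otimes M_0^\vee\to\wedge^mM_1\\
\to\wedge^2M_1\to M_1\otimes M_0\to\Sym^2M_0,
\end{multline*}
where $M_1=R(-1)^{m+2}$ and $M_0=R^{m-2}$. So $P/J$ is Cohen--Macaulay, and $I_{m-2}$ is its only associated
prime. It also follows that $J$ and $P$ agree after localization at $P$. The first claim is now a consequence
of the exact sequence $0\to P/J\to R/J\to R/P\to0$.

The complex above and the Eagon--Northcott resolution of $P$ are minimal. Each of their terms is generated
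in a single degree, and the ranks are as follows:
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
j & 0&1&2&3&4&5\\ \hline
\text{degree} & m-1&m&m+1&2m-1&2m&2m+1\\
\dim\Tor_j(P,k) & \binom{m+1}{2}&m^2-1&\binom m2&0&0&0\\
\dim\Tor_j(P/J,k) & \binom{m-1}{2}&m^2-4&\binom{m+2}{2}&\binom{m+2}{2}&m^2-4&\binom{m-1}{2}
\end{array}
\end{equation*}
Consider the maps $\theta_j\colon\Tor_j(P,k)\to\Tor_j(P/J,k)$ in the long exact sequence of
$0\to J\to P\to P/J\to0$.
\begin{enumerate}
\item[(i)] $\theta_0$ is surjective, and its kernel has dimension $2m-1$.
\item[(ii)] $\theta_1$ is surjective, because $J$ has no minimal generator of degree $m$. Hence the space
$\Tor_1(J,k)_m=\Ker\theta_1$ of linear syzygies of $J$ has dimension $3$.
\item[(iii)] $\theta_2$ is injective. Indeed, $f$ is invariant under the action of $\SL_2$ on
$\bA=V_{2m-2}^\vee$, so the three vector fields of this action give linear syzygies of $J$. They are
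independent over $R$, because a general binary form of degree $2m-2\ge4$ has finite stabilizer. By (ii), they
span all linear syzygies. Therefore $\Ker\theta_2=\Tor_2(J,k)_{m+1}=0$.
\end{enumerate}

The cokernel of $\theta_2$ thus contributes $\binom{m+2}{2}-\binom m2=2m+1$ first syzygies in degree $m+1$,
and $\Tor_j(J,k)\cong\Tor_{j+1}(P/J,k)$ for $j\ge2$. This gives (\ref{eq:res}).
\end{proof}

\begin{remark}
Repeated use of Theorem \ref{thm:main} shows that
\begin{equation*}
I_1I_2\dotsm I_{m-2}\cdot P^i\subset J^i\qquad\text{for all } i\ge0.
\end{equation*}
So this product of determinantal ideals multiplies the Rees algebra of $P$ into the Rees algebra of $J$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} fails over a field of characteristic $\ell$ with $0<\ell\le m$. The pencil
$L\subset V_m$ spanned by $1$ and $z^\ell$ then has zero Wronskian. Proposition \ref{prop:Y} holds in every
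characteristic, so the identities (\ref{eq:onY}) can be evaluated at the point $(0,L)$ of $Y$.
This shows that $P^i\ne JP^{i-1}$ for all $i\ge1$.
\end{remark}

\begin{remark}
The exponent $3$ matters in Theorem \ref{thm:pf}. With exponent $1$ the summand $U_r$ would have degree
$2r+1$, and the term $|l-l'|$ would disappear from Lemma \ref{lem:gap}.

The effect is already visible for $n=4$. Put
\begin{equation*}
a=(z_1-z_2)(z_3-z_4),\quad b=-(z_1-z_3)(z_2-z_4),\quad c=(z_1-z_4)(z_2-z_3),
\end{equation*}
so that $a+b+c=0$. For an odd exponent $\kappa$, the determinant of the form is a nonzero constant times
$(a^\kappa+b^\kappa+c^\kappa)/(abc)^\kappa$. This is $0$ for $\kappa=1$, and $3/(abc)^2$ for $\kappa=3$.
\end{remark}

\end{document}
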